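\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newcommand{\remk}{\medskip\noindent\textit{Remark:~}}

\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hilb}{Hilb}
\allowdisplaybreaks

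\title[Torsion in the zero-th homology]{Torsion in the Zero-th Homology of
$\SL_n(\bZ)$ and Congruences of Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the abelian group $H_0(\SL_n(\bZ),\mathrm{Sym}^d\bZ^n)$ for all
$n$ and $d$, at every prime. Its cyclic factors of order at least $p^2$ are
indexed by monomials in the Dickson invariants. For $n=2$ we show that the
torsion in the boundary cohomology is the direct sum of the torsion in $H^1$,
the group $H^2_c$, and a module of congruences between cusp forms and
Eisenstein series. We compute this module together with its Hecke action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, let $\Gamma=\SL_n(\bZ)$, and let
\[
\cM=\bZ[x_1,\dots,x_n]=\bigoplus_{d\geq0}\cM_d
\]
with $\Gamma$ acting by linear substitutions. Our subject is the group of
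coinvariants
\[
H_0(\Gamma,\cM_d)=\cM_d/I_\Gamma\cM_d ,
\]
where $I_\Gamma$ is the augmentation ideal. For $n=2$ and $d$ even, this is
the group $H^2_c(X,\tilde\cM_d)$ of the modular curve
$X=\Gamma\backslash\mathbb H$.

Fix any prime $p$. The invariants of $\Gamma$ in $\cM\otimes\bF_p$ form a
polynomial ring $D=\bF_p[f_0,\dots,f_{n-1}]$ on Dickson's generators, whose
degrees are
\[
w_0=\frac{p^n-1}{p-1},\qquad w_i=p^n-p^i\quad(1\le i\le n-1).
\]
For an integer vector $b=(b_0,\dots,b_{n-1})$ put $|b|=\sum b_iw_i$, and let
$\val_p(b)$ be the least $p$-adic valuation of an entry of $b$. Define
integers $e(d)$ by
\begin{equation}\label{eq-e}
\sum_{d\ge0}e(d)t^d=
\sum_{k=0}^{n-1}\frac{t^{n(p^k-1)}}{\prod_{i=0}^{k-1}(1-t^{p^k-p^i})}
-\frac{t^{(n-1)(p^n-1)}}{\prod_{i=1}^{n-1}(1-t^{p^n-p^i})}.
\end{equation}
For $n=2$ this says that $e(d)=1$ if $p-1\mid d$ and $p\nmid d+1$, and that
$e(d)=0$ otherwise. Our main result is proved in Section \ref{sec-coinv}.

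\begin{teo}\label{thm-A}
For all $n\ge2$ and $d>0$ the group $H_0(\SL_n(\bZ),\cM_d)$ is finite. For
every prime $p$, its $p$-primary part is isomorphic to
\[
(\bZ/p)^{e(d)}\ \oplus
\bigoplus_{b\in\bZ_{>0}^n,\ |b|=d+n}\bZ/p^{1+\val_p(b)} .
\]
\end{teo}

We also find generators. Let $f_{i,\delta}\in\cM\otimes\bZ/p^\delta$ be the
$p^{\delta-1}$-th power of a lift of $f_i$. It does not depend on the lift and
is $\Gamma$-invariant. Put
\[
R_\delta=\bZ/p^\delta[f_{0,\delta},\dots,f_{n-1,\delta}],\qquad
\theta_\delta=\prod_{i=1}^n x_i^{\,p^{\delta-1}(p^n-p^i+p^{i-1})-1}.
\]

\begin{teo}\label{thm-B}
For every $n\geq2$, every prime $p$ and every $\delta\ge1$, the class of
$\theta_\delta$ generates a free $R_\delta$-submodule of
$(\cM/I_\Gamma\cM)\otimes\bZ/p^\delta$.
\begin{itemize}
\item[(1)] For $\delta=1$ it has a complementary $D$-submodule which is killed
by $f_0$ and has Hilbert series \eqref{eq-e}.
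\item[(2)] For $\delta\ge2$ it has, in each positive degree, a complementary
subgroup which is killed by $p^{\delta-1}$.
\end{itemize}
\end{teo}

For $n=2$ and $p>3$ these statements are the results of Deng
\cite[Theorems 1.2 and 1.3]{De}, obtained there through congruences for
Stirling numbers. The corresponding problem for \emph{invariants} modulo
$p^\delta$ was solved by Steinberg \cite[Theorem J]{St}, and Callegaro, Cohen
and Salvetti \cite{CCS} deduced from it the torsion of
$H^1(\SL_2(\bZ),\cM_d)$. In higher rank, the earlier work on coinvariants that
we know of is over a finite field. Lewis, Reiner and Stanton \cite{LRS}
conjectured the Hilbert series of the coinvariants of $\GL_n(\bF_q)$, and
proofs have just been given by Chen, Pan and Ren \cite{CPR} and by Ha and Hai
\cite{HH}. The series \eqref{eq-e} is a variant of that formula. Such results
concern the number of cyclic factors; what we add is their orders.

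The proof has two parts. First, we regard $\cM$ as the module of $n$-forms and
use the Cartier operator to identify each subquotient $p^kH_0/p^{k+1}H_0$,
$k\geq1$, with the quotient of $\bF_p[x_1,\dots,x_n]$ by the divided
differences of all transvections. Second, we show that these divided
differences span the kernel of the transfer of $\SL_n(\bF_p)$, and that the
quotient is free of rank one over $D$.

In Section \ref{sec-cong} we return to $n=2$. Following Harder \cite{Har}, Deng
studies a finite quotient $\cK_d$ of the cuspidal cohomology, recalled in
Section \ref{sec-prelim}. He obtains congruences at the primes $p>3$ dividing
the order of neither $H^1(X,\tilde\cM_d)_\tor$ nor $H^2_c(X,\tilde\cM_d)$. The
other primes, and the Hecke action on these two groups, are left open in
\cite[\S6]{De}. We prove the following.

\begin{teo}\label{thm-C}
Let $n=2$ and let $d>0$ be even. Then
\[
H^1(\partial X,\tilde\cM_d)_\tor\simeq
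H^1(X,\tilde\cM_d)_\tor\oplus\cK_d\oplus H^2_c(X,\tilde\cM_d).
\]
On $p$-primary parts the isomorphism can be chosen to commute with all Hecke
operators $T_\ell$, $\ell\neq p$.
\end{teo}

The cyclic factors of $\cK_d$ and their Hecke eigenvalues are then given by a
closed formula (Theorem \ref{thm-K}), which includes $p=2$ and $p=3$.

\section{Cohomology of Arithmetic Groups}\label{sec-prelim}

We write
\[
M=\cM\otimes\bZ_p,\quad S=\cM\otimes\bF_p,\quad C=M/I_\Gamma M,\quad
G=\SL_n(\bF_p),
\]
and $\bar f\in S$ for the reduction of $f\in M$. Thus $C/pC=S_G:=S/I_GS$.
Since $\Gamma$ is dense in $\SL_n(\bZ_p)$, the group $\GL_n(\bZ_p)$ acts on
$C$ through the determinant.

Let $V=S_1$. We recall Dickson's theorem \cite{Di}. Put
\[
\prod_{v\in V}(t-v)=\sum_{i=0}^n(-1)^{n-i}c_it^{p^i},\qquad
f_0=\det(x_j^{p^{i-1}}),\qquad f_i=c_i\quad(1\le i<n).
\]
Then $D=S^G=\bF_p[f_0,\dots,f_{n-1}]$ and
$S^{\GL_n(\bF_p)}=\bF_p[c_0,\dots,c_{n-1}]$. Moreover $c_0=f_0^{p-1}$, the
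group $\GL_n(\bF_p)$ acts on $f_0$ by the determinant, and $f_0$ is a product
of linear forms, one from each line of $V$.

\begin{definition}
For $\lambda\in\bZ_p^\times$, let $s_\lambda$ be the substitution
$x_n\mapsto\lambda x_n$, and let $\dm\lambda=\lambda s_\lambda$. Let $\omega$
be the Teichm\"uller character of $\bF_p^\times$. If $\bZ_p^\times$ acts
through $\bF_p^\times$ on a finite $\bZ_p$-module $A$, we denote the
$\omega^j$-eigenspace by $A^{(j)}$, for $j\in\bZ/(p-1)$. Finally,
\[
r_\delta(A)=\dim_{\bF_p}p^{\delta-1}A/p^\delta A
\]
is the number of cyclic factors of $A$ of order at least $p^\delta$.
\end{definition}

We often write $x=x_1$ and $y=x_2$. Let $T\in\Gamma$ be the substitution
$y\mapsto y+x$.

Suppose now that $n=2$ and that $d>0$ is even. The group
$\bar\Gamma=\Gamma/\{\pm1\}$ is the free product of cyclic groups
$\dm{\sigma_2}$ and $\dm{\sigma_3}$ of orders $2$ and $3$. We use the following
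standard facts (cf.\ \cite{Har}, \cite[\S\S2, 3, 5]{De}). First,
\begin{gather*}
H^1(X,\tilde\cM_d)=\cM_d/(\cM_d^{\sigma_2}+\cM_d^{\sigma_3}),\\
H^1(\partial X,\tilde\cM_d)=\cM_d/(T-1)\cM_d,\qquad
H^2_c(X,\tilde\cM_d)=\cM_d/I_\Gamma\cM_d .
\end{gather*}
By Mayer--Vietoris, the first group consists of the classes in
$H^1(\bar\Gamma,\cM_d)$ which vanish on $\dm{\sigma_2}$ and on
$\dm{\sigma_3}$. It maps to the second by restriction to $\dm T$, and the
second maps to the third by projection.

Next, let $H^1_{\mathrm{int}}$ be $H^1(X,\tilde\cM_d)$ modulo torsion. Let
$H^1_{\mathrm{int},!}$ be its subgroup of classes whose restriction to
$\partial X$ is torsion, and let $H^1_{!,\mathrm{int}}$ be the image of
$H^1_c(X,\tilde\cM_d)$ in it. The \emph{congruence module}
$\cK_d=H^1_{\mathrm{int},!}/H^1_{!,\mathrm{int}}$ lies in a Hecke-equivariant
exact sequence
\begin{equation}\label{eq-fund}
0\to\cK_d\to H^1(\partial X,\tilde\cM_d)_\tor/H^1(X,\tilde\cM_d)_\tor
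\to H^2_c(X,\tilde\cM_d)\to0 .
\end{equation}
Finally, for a prime $\ell\ne p$, the operator $T_\ell$ acts on $M_d/(T-1)M_d$
by $f\mapsto\ell f(x,\ell y)+f(\ell x,y)$. In our notation,
\begin{equation}\label{eq-hecke}
T_\ell=\dm\ell+\ell^{d+1}\dm\ell^{-1}.
\end{equation}

We also need a classical splitting criterion.

\begin{lemma}\label{lem-split}
Let $B$ be a finite abelian $p$-group.
\begin{itemize}
\item[(1)] A subgroup $A$ is a direct summand if $A[p]\cap p^kB\subseteq p^kA$
for all $k\ge1$.
\item[(2)] A surjection $\pr:B\to A$ splits if
$A[p^k]\subseteq\pr(B[p^k])+pA$ for all $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), we show that $a\in A\cap p^kB$ lies in $p^kA$, by induction on the
order of $a$. By induction $pa=p^{k+1}a'$ with $a'\in A$, and then
$a-p^ka'\in A[p]\cap p^kB\subseteq p^kA$. So $A$ is pure, and a pure subgroup
of a finite abelian group is a direct summand. Statement (2) is the Pontryagin
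dual of (1).
\end{proof}

\section{Torsion in the Cohomology of the Boundary}

In this section we study $M/(T-1)M$. The rank $n$ is arbitrary until
Proposition \ref{prop-boundary}. As in \cite[\S3]{De}, we use the falling
factorials
\begin{equation}\label{eq-eps}
\epsilon_m=y(y-x)\cdots(y-(m-1)x),\qquad(T-1)\epsilon_m=m\,x\,\epsilon_{m-1}.
\end{equation}

\begin{lemma}\label{lem-Tp}
On $M_d$ we have $T^p-1=p\,x\partial_y\cdot U$, where $U$ is an automorphism
commuting with $x\partial_y$.
\end{lemma}

\begin{proof}
Since $T^p=\exp(p\,x\partial_y)$, we may take
$U=\sum_{j\ge0}\frac{p^j}{j+1}\frac{(x\partial_y)^j}{j!}$. This operator is
$p$-integral and unipotent.
\end{proof}

\begin{definition}
For $a\in\bZ_{>0}^n$ put $\mu_a=\prod_ix_i^{a_i-1}$. The \emph{Cartier
operator} is the linear map $\kappa:S\to S$ with $\kappa(\mu_a)=\mu_{a/p}$ if
$\val_p(a)\ge1$, and $\kappa(\mu_a)=0$ otherwise.
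\end{definition}

Clearly $\kappa(h^pf)=h\kappa(f)$ and $\ker\kappa=\sum_i\partial_iS$.
Moreover, $\kappa$ \emph{commutes with $\GL_n(\bF_p)$}. Indeed, $\ker\kappa$
is stable, and $S/\ker\kappa$ is generated over the $p$-th powers by
$\mu_{(p,\dots,p)}$. This class spans the component of lowest degree, so the
group acts on it by a character. The character is trivial on transvections and
on diagonal matrices, hence trivial.

\begin{definition}
For a transvection $u\in G$, choose $v\neq0$ with $(u-1)V=\bF_pv$, and put
$\Delta_uf=(uf-f)/v$. Let
\[
J=\sum_u\Delta_uS ,
\]
the sum being over all transvections in $G$.
\end{definition}

Put $z=y^p-x^{p-1}y$. The operator $\Delta_T$ is linear over
$\bF_p[x,z,x_3,\dots,x_n]$, over which $S$ has basis $1,y,\dots,y^{p-1}$.
Since $\Delta_Ty^j=jy^{j-1}+(\text{lower powers of }y)$, we get
\begin{equation}\label{eq-Delta}
\Delta_TS=\bigoplus_{j=0}^{p-2}\bF_p[x,z,x_3,\dots,x_n]\,y^j .
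\end{equation}
The same holds for the nontrivial powers of $T$ in $G$, and every transvection
is $G$-conjugate to one of these. So $J=\sum_{g\in G}g\Delta_TS$. Note that $J$
is a graded $D$-submodule, stable under $\GL_n(\bF_p)$. It contains $I_GS$,
because $(u-1)f=\Delta_u(vf)$ and transvections generate $G$.

\begin{prop}\label{prop-lift}
Let $k\ge1$. Every element of $\Delta_TS$ has the form $\kappa^k(\bar f)$ with
$f\in M$ and $p^kf\in(T-1)M$.
\end{prop}

\begin{proof}
Let $m=pb+r$ with $b\geq0$ and $1\le r\le p-1$. Let $a_i\ge1$ for $i\ne2$, and
put
\[
f=\epsilon_{p^km-1}\prod_{i\ne2}x_i^{p^ka_i-1}.
\]
The exponent of $x_1$ is positive and $m$ is a unit, so $p^kf\in(T-1)M$ by
\eqref{eq-eps}. Modulo $p$ we have
$\epsilon_{p^km-1}\equiv z^{p^kb}\epsilon_{p^kr-1}$. Therefore
\[
\kappa^k(\bar f)=z^b\,q_r\prod_{i\ne2}x_i^{a_i-1},\qquad
q_r=\kappa^k\Bigl(\bar\epsilon_{p^kr-1}\prod_{i\ne2}x_i^{p^k-1}\Bigr).
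\]
Here $q_r$ is a form of degree $r-1$ in $x,y$ in which $y^{r-1}$ has
coefficient $1$. By \eqref{eq-Delta}, these elements span $\Delta_TS$.
\end{proof}

The next statement is a variant of the computation in \cite[\S3]{De}.

\begin{prop}\label{prop-boundary}
Let $n=2$, and let $B$ be the torsion subgroup of $M_d/(T-1)M_d$. The operators
$\dm\lambda$ act on $B$ through $\bF_p^\times$, and
\[
r_\delta(B^{(j)})=\#\{k:\ 1\le k\le d,\ p^\delta\mid k,\ k\equiv j\bmod p-1\}.
\]
\end{prop}

\begin{proof}
We have $s_\lambda T=T^{1/\lambda}s_\lambda$, so $s_\lambda$ preserves
$(T-1)M_d$. By \eqref{eq-eps},
\[
B=\bigoplus_{k=1}^d(\bZ_p/k)\,x^{d+1-k}\epsilon_{k-1}.
\]
This group is also generated by the monomials $x^{d+1-k}y^{k-1}$ with
$1\leq k\leq d$. Such a monomial is killed by $pk$, by Lemma \ref{lem-Tp}, and
$\dm\lambda$ multiplies it by $\lambda^k$. If $\lambda\equiv1\bmod p$, then
$\lambda^k-1\in pk\bZ_p$, which gives the first claim. The elements
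$p^{\delta-1}x^{d+1-k}\epsilon_{k-1}$ with $p^\delta\mid k$ form a basis of
$p^{\delta-1}B/p^\delta B$. In this basis $\dm\lambda$ is triangular with
diagonal entries $\lambda^k$.
\end{proof}

\section{Torsion in the First Cohomology}\label{sec-H1}

Here $n=2$ and $d>0$ is even. The results of this section are used only in
Section \ref{sec-cong}.

Let $H$ be the torsion subgroup of $H^1(\bar\Gamma,M_d)$. As $M_d\otimes\bQ_p$
has no invariants, $H=(M_d\otimes\bQ_p/\bZ_p)^\Gamma$. In particular $H[p]$
consists of the classes $f/p$ with $\bar f\in D_d$. Restriction to $\dm T$ is
the map
\[
\res:H\to B,\qquad f/p^\delta\mapsto(T-1)f/p^\delta .
\]
The group $H$ is known \cite{St,CCS}; what we need is its position inside $B$.

\begin{prop}\label{prop-H}
The map $\res$ is split injective, and
$\res\circ s_\lambda=\dm\lambda\circ\res$. For the action of the $s_\lambda$
we have
\[
r_\delta(H^{(j)})=
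\#\{b\in\bZ_{\ge0}^2:\ p^{\delta-1}|b|=d,\ b_0\equiv j\bmod p-1\}.
\]
\end{prop}

\begin{proof}
On $M_d$ we can write $T^{1/\lambda}-1=(\lambda^{-1}+(T-1)q(T))(T-1)$ with $q$
a polynomial over $\bZ_p$. Together with $s_\lambda T=T^{1/\lambda}s_\lambda$,
this gives the equivariance.

Let $\bar f\in D_d$ and $k\geq1$. We claim that the following are equivalent:
\begin{itemize}
\item[(i)] $\bar f$ is a $p^k$-th power in $D$;
\item[(ii)] $f/p\in p^kH$;
\item[(iii)] $\res(f/p)\in p^kB$.
\end{itemize}
If $\bar f=\bar h^{p^k}$ with $\bar h\in D$, then $h^{p^k}/p^{k+1}\in H$. So
(i) implies (ii), which clearly implies (iii). Assume (iii). After changing $f$
by a multiple of $p$, we have $(T-1)f\equiv0\bmod p^{k+1}$. Lemma \ref{lem-Tp}
gives $\partial_yf\equiv0\bmod p^k$, so all exponents of $y$ in $\bar f$ are
divisible by $p^k$. By invariance the same holds for $x$. Thus $\bar f$ is a
$p^k$-th power in $S$, and its unique $p^k$-th root is invariant. This proves
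the claim.

Taking $k$ large shows that $\res$ is injective on $H[p]$, hence on $H$.
Lemma \ref{lem-split}(1) shows that it splits. Finally
$r_\delta(H^{(j)})=\dim(H[p]\cap p^{\delta-1}H)^{(j)}$, and this is computed by
(i).
\end{proof}

Let $H'=H^1(X,\tilde\cM_d)_\tor\otimes\bZ_p\subseteq H$. Put $\eta(d)=1$ if
$p\in\{2,3\}$ and $d\equiv-2\bmod 2p$, and $\eta(d)=0$ otherwise.

\begin{prop}\label{prop-Hprime}
The subgroup $H'$ is stable under the $s_\lambda$, and
$H=H'\oplus(\bZ/p)^{\eta(d)}$ with the second summand contained in $H^{(1)}$.
\end{prop}

\begin{proof}
For $p>3$ the groups $H^1(\dm{\sigma_i},M_d)$ vanish, and $H'=H$. Let
$p\in\{2,3\}$ and $\sigma=\sigma_p$. Then $H'$ is the kernel of
$H\to H^1(\dm\sigma,M_d)$. It is stable under $s_{-1}\in\GL_2(\bZ)$, which
permutes the finite subgroups of $\bar\Gamma$, and hence under all
$s_\lambda$.

We claim that $H^1(\dm\sigma,M_d)=(\bZ/p)^{\eta(d)}$, and that all
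$\sigma$-invariants in $M_d$ are norms when $\eta(d)=1$. For $p=2$, take
$\sigma:(x,y)\mapsto(y,-x)$. Then $M_d$ is the sum of a free
$\bZ_2[\dm\sigma]$-module and of $\bZ_2(xy)^{d/2}$, on which $\sigma$ acts by
$(-1)^{d/2}$. The claim follows. For $p=3$, write $M=\Lambda/(t_1+t_2+t_3)$,
where $\sigma$ permutes the variables of $\Lambda=\bZ_3[t_1,t_2,t_3]$
cyclically. The module $\Lambda_m$ is free if $3\nmid m$, and is the sum of a
free module and $\bZ_3$ if $3\mid m$. The claim follows from the Tate
cohomology sequence of $0\to\Lambda_{d-1}\to\Lambda_d\to M_d\to0$.

Suppose that $\eta(d)=1$. Modulo $p$, the element $\sigma$ is a transvection.
If $v\neq0$ is a linear form fixed by it, then all norms are divisible by
$v^{p-1}$. There is a monomial $\bar f=f_0^{p-2}f_1^b$ of degree $d$. It is not
divisible by $v^{p-1}$, since $f_0$ is squarefree, divisible by $v$, and prime
to $f_1$. So $\bar f$ has no $\sigma$-invariant lift. This means that
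$f/p\in H^{(1)}$, which has order $p$, maps to a generator of
$H^1(\dm\sigma,M_d)$.
\end{proof}

\section{Torsion in the Zero-th Homology}\label{sec-coinv}

The rank $n$ is again arbitrary. We first work modulo $p$. Write
$\Tr=\sum_{g\in G}g$ and $\theta=\theta_1$, so that
\[
\deg\theta=(n-1)(p^n-1)=\sum_i(w_i-1).
\]

\begin{teo}\label{thm-J}
For all $n\ge1$ we have $S=D\theta\oplus J$ and $J=\ker\Tr$. Moreover,
$\Tr\theta$ is a nonzero scalar multiple of $c_0^{n-1}$.
\end{teo}

\remk The image of the transfer is known \cite{CHSW,SW}; the point here is the
kernel. The operators $\Delta_u$ are those of Kac and Peterson \cite{KP}, and
the theorem is dual to the assertion that their ideal of generalized
invariants, for the set of transvections, is generated by $f_0,\dots,f_{n-1}$.
Ha and Hai \cite[Theorem 1.7]{HH} prove the analogous assertion for
$\GL_n(\bF_q)$, which includes our case $p=2$. We do not use these results.

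\medskip
We prepare the proof with two lemmas. For $i\ge2$, let $u_i$ be the
transvection $x_i\mapsto x_i+x_1$, and let $Q\simeq\bF_p^{n-1}$ be the group
they generate. Put
\[
z_i=x_i^p-x_1^{p-1}x_i,\qquad R=\bF_p[x_1,z_2,\dots,z_n],\qquad
\pi=(x_2\cdots x_n)^{p-1}.
\]
The monomials dividing $\pi$ form an $R$-basis of $S$. Let $\tau:S\to R$ be the
coefficient of $\pi$. The group $\GL_{n-1}(\bF_p)$ acts on $x_2,\dots,x_n$, and
by the same matrices on $z_2,\dots,z_n$.

\begin{lemma}\label{lem-tau}
We have $\ker\tau\subseteq J$ and $x_1\ker\tau\subseteq I_QS$. Moreover
$\sum_{g\in Q}g=(-x_1^{p-1})^{n-1}\tau$, and $\tau$ commutes with
$\GL_{n-1}(\bF_p)$.
\end{lemma}

\begin{proof}
By \eqref{eq-Delta}, $\ker\tau=\sum_i\Delta_{u_i}S$. This gives the two
inclusions. The sum $\sum_{\lambda\in\bF_p}(y+\lambda x)^j$ is $0$ for $j<p-1$
and is $-x^{p-1}$ for $j=p-1$, which gives the formula. The last claim follows
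because $\GL_{n-1}(\bF_p)$ normalizes $Q$ and fixes $x_1$.
\end{proof}

\begin{lemma}\label{lem-three}
Let $n\ge3$, and assume Theorem \ref{thm-J} in two variables. Put
\[
W=\prod_{v\in\bF_px_1+\bF_px_2}(x_3-v)=z_3^p-z_2^{p-1}z_3 .
\]
Then $\bF_p[x_1,x_2,W,x_4,\dots,x_n]\,x_3^j\subseteq J$ for $0\le j\le p^2-2$.
\end{lemma}

\begin{proof}
Write the assumption as $\bF_p[x_1,x_2]=D^\flat\theta^\flat\oplus J^\flat$,
where $\theta^\flat=x_1^{p^2-p}x_2^{p-1}$. Consider the transvections $u$ which
preserve $\bF_px_1+\bF_px_2$, change $x_3$ by an element of this plane, and fix
$x_4,\dots,x_n$. Let $J_0\subseteq J$ be the sum of their images $\Delta_uS$.
It is a module over $D^\flat[W,x_4,\dots,x_n]$, and it contains $J^\flat x_3^i$
for all $i$. So $\theta^\flat x_3^j\in J_0$ implies
$\bF_p[x_1,x_2,W,x_4,\dots,x_n]x_3^j\subseteq J_0$.

We prove $\theta^\flat x_3^j\in J_0$ by induction on $j\le p^2-2$. Put $s=1$ if
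$p\nmid j+1$, and $s=p$ otherwise. By Lucas's theorem $\binom{j+s}{j}$ is prime
to $p$. Since $s-1\le p^2-p$, the quotient $\theta^\flat/x_1^{s-1}$ is a
polynomial, and $J_0$ contains
\[
\Delta_{u_3}\bigl(\theta^\flat x_1^{1-s}x_3^{j+s}\bigr)
=\sum_{i<j+s}\binom{j+s}{i}\theta^\flat x_1^{j-i}x_3^i .
\]
The terms with $i<j$ lie in $J_0$ by induction. For $i>j$, the polynomial
$\theta^\flat x_1^{j-i}$ has smaller degree than $\theta^\flat$, so it lies in
$J^\flat$. Hence the term with $i=j$ lies in $J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-J}]
We use induction on $n$. For $n=1$ we have $D=S$, $J=0$ and $\theta=1$. Let
$n\ge2$. We mark with a prime the objects attached to $\bF_p[z_2,\dots,z_n]$,
so that this ring is $D'\theta'\oplus J'$. Put $P=D'[x_1]$. Let $\rho:S\to P$
be $\tau$ followed by the coefficient of $\theta'$ in
$R=P\theta'\oplus J'[x_1]$. It is $P$-linear, and $\rho(\theta'\pi)=1$.

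\smallskip
\emph{Step 1: $\ker\rho\subseteq J$.} As $\ker\tau\subseteq J$, it suffices to
show that $J'[x_1]\subseteq\tau(J)$. For $n=2$ we have $J'=0$. Let $n\geq3$.
Since $\tau(J)$ is stable under $\GL_{n-1}(\bF_p)$, we need only treat the
transvection $z_3\mapsto z_3+z_2$. By \eqref{eq-Delta}, its contribution to
$J'[x_1]$ is spanned by elements $hz_3^j$ with $j\le p-2$ and
$h\in\bF_p[x_1,z_2,W,z_4,\dots,z_n]$. The degree of $z_3^jx_3^{p-1}$ in $x_3$
is at most $p^2-p-1$. So $hz_3^j\pi\in J$ by Lemma \ref{lem-three}, and
$\tau(hz_3^j\pi)=hz_3^j$.

\smallskip
\emph{Step 2: the ring $P$ over $D$.} We have
\[
\prod_{v\in V}(t-v)=\sum_{i=0}^{n-1}(-1)^{n-1-i}c_i'\,(t^p-x_1^{p-1}t)^{p^i}.
\]
Comparing coefficients, and using row operations in the determinant $f_0$, we
get
\[
f_0=x_1f_0',\qquad f_i=c'_{i-1}+x_1^{p^{i+1}-p^i}c_i'\quad(1\le i\le n-1),
\]
where $c'_{n-1}=1$ and $c_0'=(f_0')^{p-1}$. So $D\subseteq P$. Put $m=p^n-p$,
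and let $D_+$ be the ideal $(f_0,\dots,f_{n-1})$ of $D$. Eliminating
$c'_{n-2},\dots,c_1'$ gives
\[
\bar P:=P/D_+P=\bF_p[x_1,f_0']\big/\bigl(x_1f_0',\ (f_0')^{p-1}\pm x_1^m\bigr).
\]
This algebra has basis
\begin{equation}\label{eq-basis}
x_1^a\quad(0\le a\le m),\qquad(f_0')^b\quad(1\le b\le p-2).
\end{equation}
Its top degree is spanned by $x_1^m$, and $x_1^{m+1}=0$.

Let $A=S/D_+S$. Both $A$ and $\bar P$ are graded Artinian complete
intersections, so they satisfy Poincar\'e duality. The top degree of $A$ is
$\deg\theta$. For $h\in A$, let $\nu(h)$ be the coefficient of $x_1^m$ in
$\rho(h)\in\bar P$. Since $x_1^{m+1}=0$ and $z_i\equiv x_i^p\bmod x_1$, we have
in $A$
\[
x_1^m\,\theta'\,\pi=x_1^m\,\theta'(x_2^p,\dots,x_n^p)\,\pi=\theta .
\]
Hence $\nu(\theta)=1$. So $\theta$ spans the top degree of $A$, and
$(f,h)\mapsto\nu(fh)$ is the Poincar\'e pairing. It is $G$-invariant, since $G$
is generated by elements of order $p$ and so acts trivially on the top degree.

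\smallskip
\emph{Step 3: the orthogonal $J^\perp\subseteq A$ of $J$ consists of
constants.} The space $J^\perp$ is graded and stable under the $s_\lambda$. Its
elements are $G$-invariant, because $I_GS\subseteq J$. For $f\in J^\perp$, the
functional $h\mapsto\nu(fh)$ factors through $\rho:S\to\bar P$ by Step 1. By
duality in $\bar P$ and the $P$-linearity of $\rho$, it equals
$h\mapsto\nu(\tilde fh)$ for some $\tilde f\in\bar P$. So $f$ is the image of
$\tilde f$ in $A$.

The elements \eqref{eq-basis} are homogeneous eigenvectors of the $s_\lambda$,
and no two have both the same degree and the same character. Therefore, if
$J^\perp$ has a nonzero element of positive degree, it has one, say $f$, in the
list \eqref{eq-basis}. Recall that $G$ is transitive on $V\setminus\{0\}$.

If $f=(f_0')^b$, then $x_1f=0$, and by invariance $Vf=0$. So $f$ lies in the
socle of $A$. This is impossible, as $\deg f<m<\deg\theta$.

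So $f=x_1^a$ with $0<a\le m$, and by invariance $x_1^a=x_2^a$ in $A$.

Suppose that $n=2$. Then $m=\deg f_1$, so $x_1^a-x_2^a=hf_0+\lambda f_1$ in $S$,
with $\lambda\in\bF_p$. The right side is constant on $\bF_p^2\setminus\{0\}$.
The left side is $1$ at $(1,0)$ and $0$ at $(1,1)$, a contradiction.

Suppose that $n\ge3$. Then $\theta$ is divisible by $x_1^mx_2^r$, where
$r=p^n-p^2+p-1$ satisfies $2r>m$. If $a\le r$, then $\theta$ is a multiple of
$x_1^mx_2^a=x_1^{m+a}=0$. If $a>r$, then $\theta$ is a multiple of
$x_1^ax_2^r=x_2^{a+r}$, which is zero because $x_2^{m+1}=0$. Both cases
contradict $\nu(\theta)=1$.

\smallskip
\emph{Step 4.} By Step 3, $S=\bF_p\theta+J+D_+S$. The graded Nakayama lemma
gives $S=D\theta+J$. Since $(1+u+\dots+u^{p-1})\Delta_u=0$, the map $\Tr$ kills
$J$. It is $D$-linear, and it is nonzero by the linear independence of field
automorphisms. Hence $\Tr\theta\ne0$, the sum is direct, and $J=\ker\Tr$.

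By Lemma \ref{lem-tau}, $\Tr\theta$ is divisible by $x_1^{(p-1)(n-1)}$. Being
invariant, it is divisible by $f_0^{(p-1)(n-1)}=c_0^{n-1}$, which has the same
degree.
\end{proof}

We turn to the higher powers of $p$. Identify $f\in M$ with the form
$f\,dx_1\wedge\dots\wedge dx_n$. The exact forms then correspond to the
$\GL_n(\bZ_p)$-stable submodule
\[
E=\sum_i\partial_iM=\bigoplus_{a\in\bZ_{>0}^n}p^{\val_p(a)}\bZ_p\,\mu_a .
\]

\begin{prop}\label{prop-exact}
\begin{itemize}
\item[(1)] For $d>0$ we have $pE_d\subseteq I_\Gamma M_d$.
\item[(2)] If $g\in\GL_n(\bZ_p)$ and $g\equiv1\bmod p$, then
$\det(g)\,gf-f\in pE$ for all $f\in M$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem-Tp} and its conjugates,
$p\,x_i\partial_jM\subseteq I_\Gamma M$ for $i\ne j$. The module $E_d$ is
spanned by the elements $a_j\mu_a$ of degree $d$. If some $x_i$ with $i\ne j$
divides $\mu_a$, then $a_j\mu_a=x_i\partial_j(x_j\mu_a/x_i)$. Otherwise
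$\mu_a=x_j^d=x_j\partial_i(x_ix_j^{d-1})$ for any $i\neq j$.

(2) Write $g=1+pY$. Pull back the form attached to $f$ by the substitution
$1+sY$, where $s$ is a new variable. The result is
$\alpha(s)+ds\wedge\sum_js^j\beta_j$, where $\alpha(s)$ does not involve $ds$
and the $\beta_j$ are $(n-1)$-forms with coefficients in $M$. It is closed, so
$\partial\alpha/\partial s=\sum_js^jd\beta_j$. Hence
\[
\alpha(p)-\alpha(0)=\sum_j\frac{p^{j+1}}{j+1}\,d\beta_j .
\]
The left side is the form attached to $\det(g)gf-f$, and
$p^{j+1}/(j+1)\in p\bZ_p$.
\end{proof}

Put $N=M/pE$. By the proposition, \emph{$\Gamma$ acts on $N$ through the finite
group $G$, and $C_d=N_d/I_GN_d$ for $d>0$.} Since
$N=\bigoplus_a(\bZ/p^{1+\val_p(a)})\mu_a$, we have for each $k\ge0$ a
$G$-equivariant isomorphism
\begin{equation}\label{eq-layer}
p^kN/p^{k+1}N\xrightarrow{\ \sim\ }S,\qquad p^kf\mapsto\kappa^k(\bar f).
\end{equation}

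\begin{teo}\label{thm-layer}
Let $C_+=\bigoplus_{d>0}C_d$ and $k\ge1$. The map $p^kf\mapsto\kappa^k(\bar f)$
induces an isomorphism
\[
p^kC_+/p^{k+1}C_+\xrightarrow{\ \sim\ }S/J=D\theta .
\]
\end{teo}

\begin{proof}
The map $\kappa^k$ is surjective and kills constants. So we must show, for
$f\in M_d$ with $d>0$, that the class of $p^kf$ lies in $p^{k+1}C$ if and only
if $\kappa^k(\bar f)\in J$.

Suppose that $p^kf\in p^{k+1}N+I_GN$. The operator $\Tr$ is defined on $N$ and
kills $I_GN$. So $\Tr(p^kf)\in p^{k+1}N$. By \eqref{eq-layer} this means that
$\Tr\kappa^k(\bar f)=0$. Theorem \ref{thm-J} gives $\kappa^k(\bar f)\in J$.

Conversely, suppose that $\kappa^k(\bar f)\in J=\sum_gg\Delta_TS$. By
Proposition \ref{prop-lift}, after taking components of degree $d$,
\begin{equation}\label{eq-decomp}
\kappa^k(\bar f)=\kappa^k\Bigl(\sum_ig_i\bar h_i\Bigr)
\quad\text{with }g_i\in\Gamma,\ h_i\in M_d,\ p^kh_i\in(T-1)M_d .
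\end{equation}
By \eqref{eq-layer}, $p^kf\equiv\sum_ig_i(p^kh_i)$ modulo $p^{k+1}N$. The right
side vanishes in $C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-A} and \ref{thm-B}]
Theorem \ref{thm-J} gives
\[
C/pC=S_G=D\theta\oplus J/I_GS .
\]
The second summand is killed by $f_0$, because $f_0\Delta_Th=(T-1)(f_0h/x)$.
Its Hilbert series is \eqref{eq-e}; we postpone this count to Proposition
\ref{prop-count}. This proves Theorem \ref{thm-B} for $\delta=1$.

Let $\delta\ge2$, and let $h$ run through the monomials in $n$ variables. Then
\[
\kappa^{\delta-1}\bigl(h(f_0,\dots,f_{n-1})^{p^{\delta-1}}\theta_\delta\bigr)
=h(f_0,\dots,f_{n-1})\,\theta .
\]
By Theorem \ref{thm-layer}, the elements
$p^{\delta-1}h(f_{0,\delta},\dots,f_{n-1,\delta})\theta_\delta$ form a basis of
$p^{\delta-1}C_+/p^\delta C_+$. So the elements
$h(f_{0,\delta},\dots,f_{n-1,\delta})\theta_\delta$ form a basis of a free
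$\bZ/p^\delta$-submodule of $C_+/p^\delta C_+$. In each degree it is a direct
summand, since $\bZ/p^\delta$ is self-injective. Any complement is killed by
$p^{\delta-1}$. This proves Theorem \ref{thm-B}.

The group $C_d$ is a quotient of the finite group $N_d$, so $H_0(\Gamma,\cM_d)$
is finite. The space $S/J$ has the basis $\theta\prod_if_i^{b_i-1}$, with
$b\in\bZ_{>0}^n$. This element has degree $|b|-n$, so it comes under $\kappa^k$
from degree $p^k|b|-n$. Hence, for $k\ge1$,
\begin{align*}
r_{k+1}(C_d)&=\#\{b\in\bZ_{>0}^n:\ p^k|b|=d+n\}\\
&=\#\{b\in\bZ_{>0}^n:\ |b|=d+n,\ \val_p(b)\ge k\}.
\end{align*}
For $k=0$ the same formula holds with $e(d)$ added. These numbers determine
$C_d$, and Theorem \ref{thm-A} follows.
\end{proof}

\begin{cor}\label{cor-char}
For $d>0$ the operators $\dm\lambda$ act on $C_d$ through $\bF_p^\times$. The
decomposition in Theorem \ref{thm-A} can be chosen so that the factor indexed
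by $b$ lies in $C_d^{(b_0)}$ and $(\bZ/p)^{e(d)}$ lies in $C_d^{(1)}$.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{prop-exact}. For the second, we
repeat the count of the $r_\delta$ in each eigenspace. The isomorphism of
Theorem \ref{thm-layer} commutes with $\dm\lambda$, and $\dm\lambda$ multiplies
$\theta\prod_if_i^{b_i-1}$ by $\lambda^{b_0}$.

It remains to see that $s_\lambda$ is trivial on $J/I_GS$. We may take
$\lambda\in\{1,\dots,p-1\}$ and replace $s_\lambda$ by $x\mapsto\lambda x$,
which has the same determinant. As $\Delta_T(xS)\subseteq I_GS$, the space
$J/I_GS$ is spanned by the $\Delta_Th$ with $h$ not involving $x$. The
substitution takes such an element to
\[
\frac{T^\lambda h-h}{\lambda x}=\lambda^{-1}(1+T+\dots+T^{\lambda-1})\Delta_Th
\equiv\Delta_Th\pmod{I_GS}.\qedhere
\]
\end{proof}

\begin{example}
For $\delta\ge2$, the least positive degree containing an element of order
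$p^\delta$ is $p^{\delta-1}((n-1)p^n+1)-n$. For $n=3$ the first such case is
\[
H_0(\SL_3(\bZ),\cM_{31})\simeq\bZ/4\oplus(\bZ/2)^5 ,
\]
where the factor $\bZ/4$ comes from $b=(2,2,2)$.
\end{example}

\section{Application to Congruences of Modular Forms}\label{sec-cong}

Let $n=2$ and let $d>0$ be even, so that $|b|=(p+1)b_0+p(p-1)b_1$. Put
$K=\cK_d\otimes\bZ_p$. By \eqref{eq-fund}, the projection $\pr:B\to C_d$ is
onto, and $K=\ker(\pr)/H'$. Hence the operators $\dm\lambda$ act on $H'$, $K$
and $C_d$ through $\bF_p^\times$. By \eqref{eq-hecke}, on the
$\omega^j$-eigenspace of each of these groups we have
\begin{equation}\label{eq-eigen}
T_\ell=\omega(\ell)^j+\ell^{d+1}\omega(\ell)^{-j}\qquad(\ell\ne p).
\end{equation}

\begin{teo}\label{thm-K}
For every prime $p$ there is an $\bF_p^\times$-equivariant isomorphism
$B\simeq H'\oplus K\oplus C_d$. With all congruences taken modulo $p-1$,
\begin{align*}
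r_\delta(K^{(j)})={}&\#\{k:\ 1\le k\le d,\ p^\delta\mid k,\ k\equiv j\}\\
&-\#\{b\in\bZ_{\ge0}^2:\ p^{\delta-1}|b|=d,\ b_0\equiv j\}\\
&-\#\{b\in\bZ_{>0}^2:\ p^{\delta-1}|b|=d+2,\ b_0\equiv j\}-\xi ,
\end{align*}
where $\xi=e(d)-\eta(d)$ if $\delta=1$ and $j\equiv1$, and $\xi=0$ otherwise.
\end{teo}

\begin{proof}
We show that $\pr$ splits, using Lemma \ref{lem-split}(2). Let $f\in M_d$
represent an element of $C_d[p^k]$. By Theorem \ref{thm-layer},
$\kappa^k(\bar f)\in J$, so \eqref{eq-decomp} holds. The class of $g_ih_i$ in
$C_d$ is that of $h_i$, which lies in $\pr(B[p^k])$. Modulo $p$, the difference
$f-\sum g_ih_i$ lies in $\ker\kappa^k$. So it is a combination of monomials
$\mu_a$ with $\val_p(a)<k$.

Consider such a monomial. After applying $(x,y)\mapsto(y,-x)$ if necessary, we
have $p^k\nmid a_2$. If $a_1>1$, then $pa_2\mu_a\in(T-1)M$ by Lemma
\ref{lem-Tp}, so $\mu_a$ defines an element of $B[p^k]$. If $a_1=1$, then
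$\mu_a=y^d$ has the same class in $C_d$ as $x^d=(T-1)(x^{d-1}y)$, namely zero.
This verifies the criterion.

Thus $B\simeq\ker(\pr)\oplus C_d$. By Propositions \ref{prop-H} and
\ref{prop-Hprime}, $H'$ is a direct summand of $B$, hence of $\ker(\pr)$.
Averaging over $\bF_p^\times$, whose order is prime to $p$, makes both
splittings equivariant. The formula now follows from Propositions
\ref{prop-boundary}, \ref{prop-H} and \ref{prop-Hprime} and Corollary
\ref{cor-char}.
\end{proof}

Theorem \ref{thm-C} follows from Theorem \ref{thm-K} and \eqref{eq-eigen}.

\begin{cor}
Let $\mathbb T$ be the ring generated by the $T_\ell$, $\ell\ne p$, acting on
the cusp forms of level one and weight $d+2$. If the number $r_\delta(K^{(j)})$
of Theorem \ref{thm-K} is positive, then \eqref{eq-eigen} defines a ring
homomorphism $\mathbb T\to\bZ/p^\delta$. In particular, the eigenvalues of some
cuspidal eigenform are given by \eqref{eq-eigen} modulo a prime above $p$.
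\end{cor}

\begin{proof}
By the Eichler--Shimura isomorphism, the Hecke operators act on the lattice
$H^1_{\mathrm{int},!}$ through $\mathbb T$. The same is then true of its
quotient $K$. The action on an element of order $p^\delta$ in $K^{(j)}$ gives
the homomorphism. A minimal prime of $\mathbb T$ contained in the resulting
maximal ideal gives the eigenform.
\end{proof}

\begin{example}
For $d=10$ we find
\[
\cK_{10}\simeq\bZ/2\oplus\bZ/8\oplus\bZ/3\oplus\bZ/9\oplus(\bZ/5)^2\oplus\bZ/7.
\]
Besides the congruences modulo $5$ and $7$ recovered in \cite{De}, this
accounts for the classical congruences $\tau(\ell)\equiv1+\ell^{11}\bmod8$ and
$\tau(\ell)\equiv\ell^2+\ell^9\bmod9$ for Ramanujan's function, where $\ell$
does not divide the modulus.
\end{example}

\begin{example}
For $d=26$ and $p=5$ we have $H'\simeq\bZ/5$, so this prime is excluded in
\cite{De}. Theorem \ref{thm-K} gives $K^{(1)}\simeq\bZ/25$. So
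$T_\ell\mapsto\ell^5+\ell^2$ is a system of eigenvalues modulo $25$ in weight
$28$.
\end{example}

\remk For $d=10,22,34$ the groups $H^1(X,\tilde\cM_d)_\tor$ and
$H^2_c(X,\tilde\cM_d)$ are listed in \cite[\S6]{De}, without proof at $2$ and
$3$. Our formulas agree with that list except in one entry. We obtain
$(\bZ/3)^3$ rather than $(\bZ/3)^2$ for the $3$-part of
$H^2_c(X,\tilde\cM_{34})$, from $b=(3,4)$, $b=(6,2)$ and $e(34)=1$.

\section{Sums over Orbits}

It remains to prove the following count. The only earlier results we use are
Theorem \ref{thm-J} and Lemma \ref{lem-tau}.

\begin{prop}\label{prop-count}
The Hilbert series of $J/I_GS$ is \eqref{eq-e}.
\end{prop}

\remk Since $\GL_n(\bF_p)$ acts trivially on $J/I_GS$, Theorem \ref{thm-J}
makes this equivalent to the case $q=p$ of the formula of Lewis, Reiner and
Stanton \cite{LRS}, proved in \cite{CPR} and \cite[Corollary 1.6]{HH}. We give
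a direct argument to keep the paper self-contained. Orbit sums and a reduction
to the triangular group also appear in \cite{CPR}.

\begin{lemma}\label{lem-orbit}
If $f\in S$ has sum zero on every $G$-orbit in $\overline{\bF}_p^{\,n}$, then
$f\in I_GS$.
\end{lemma}

\begin{proof}
We first prove this with $G$ replaced by its Sylow subgroup $U$, which adds to
each $x_i$ a combination of $x_1,\dots,x_{i-1}$. We use induction on $n$, the
case $n=1$ being clear. Write $U=Q\rtimes U'$, with $U'$ acting on
$x_2,\dots,x_n$. Elements of $I_US$ have zero orbit sums, so by Lemma
\ref{lem-tau} we may assume that
\[
f=h_0(x_2,\dots,x_n)+x_1h\pi,\qquad h\in R .
\]
On the hyperplane $x_1=0$ the orbits of $U$ are those of $U'$. So
$h_0\in I_{U'}S$ by induction, and we may assume that $h_0=0$.

Let $\zeta\ne0$. The map $(z_2,\dots,z_n)$ from the hyperplane $x_1=\zeta$ to
$\overline{\bF}_p^{\,n-1}$ is surjective and $U'$-equivariant. Its fibres are
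free $Q$-orbits, and $\pi$ has the same nonzero sum on each of them. Hence
$h|_{x_1=\zeta}$, as a polynomial in the $z_i$, has zero $U'$-orbit sums. As
$\zeta$ is arbitrary, the same holds for the coefficient of each power of
$x_1$ in $h$. By induction $h=\sum_{g\in U'}(g-1)h_g$ with $h_g\in R$. Then
$h\pi-\sum_g(g-1)(h_g\pi)\in\ker\tau$, and Lemma \ref{lem-tau} gives
$x_1h\pi\in I_US$.

Now let $f$ have zero $G$-orbit sums. Put $\tilde f=\sum_ggf$, where $g$ runs
over representatives of $U\backslash G$. The sum of $\tilde f$ over a $U$-orbit
$O$ is the sum of $f$ weighted by the function $\sum_g\mathbf 1_{g^{-1}O}$.
This function is $G$-invariant, so the sum is zero. Hence $\tilde f\in I_US$.
Finally $\tilde f\equiv[G:U]f\bmod I_GS$, and $[G:U]$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-count}]
For $0\leq k\le n$, let $V_k$ be the span of $x_1,\dots,x_k$, and let
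$\cD_k=\bF_p[x_1,\dots,x_k]^{\GL_k(\bF_p)}$. Let $\gamma_k\in\cD_k$ be the
invariant $c_0$ in $k$ variables, of degree $p^k-1$, with $\gamma_0=1$. Define
graded linear maps
\[
\Phi_k:S_G\to\cD_k,\qquad\Phi_k(f)=\sum_{v_1,\dots,v_n\in V_k}f(v_1,\dots,v_n).
\]
Logarithmic differentiation gives
\[
\sum_{v\in V_k}\frac1{t-v}=\frac{(-1)^k\gamma_k}{\prod_{v\in V_k}(t-v)} .
\]
Expanding in $1/t$, we see that every power sum $\sum_vv^a$ lies in
$\gamma_k\cD_k$, and that $\sum_vv^{p^k-1}=\pm\gamma_k$. Evaluating $\Phi_k$ on
monomials, we conclude that it takes values in $\gamma_k^n\cD_k$.

We claim that the map
\[
(\Phi_0,\dots,\Phi_{n-1}):S_G\to\bigoplus_{k<n}\gamma_k^n\cD_k
\]
is surjective. The map $\Phi_0$ is onto $\bF_p$. Let $1\le k<n$ and
$h\in\cD_k$. Let $\theta^{(k)}$ be the monomial $\theta$ in $k$ variables, and
put
\[
f=\gamma_k\,h\,\theta^{(k)}(x_{k+1}\cdots x_n)^{p^k-1}.
\]
Since $\gamma_k$ vanishes on $\bF_p$-dependent tuples, $\Phi_j(f)=0$ for $j<k$,
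and
\[
\Phi_k(f)=\pm\gamma_k^{n-k+1}h\sum_{g\in\GL_k(\bF_p)}g\theta^{(k)} .
\]
By Theorem \ref{thm-J} this is a nonzero scalar multiple of $\gamma_k^nh$. The
claim follows.

Let $Z\subseteq S_G$ be the kernel of this map, and let $f\in Z$. Let $L$ be an
$\bF_p$-subspace of dimension $k<n$ in a field of characteristic $p$.
Specializing $\Phi_k(f)=0$ shows that $f$ has sum zero on $L^n$. By induction
on $k$, it has sum zero on the set of $n$-tuples which span $L$. This set is a
single $G$-orbit, because $k<n$. The remaining $G$-orbits in
$\overline{\bF}_p^{\,n}$ are free, and the sums of $f$ over them are values of
$\Tr f$. By Lemma \ref{lem-orbit}, $\Tr$ is therefore injective on $Z$.

We show that $\Tr Z=f_0c_0^{n-1}D$. The inclusion $\supseteq$ holds because
$f_0D\theta\subseteq Z$. Conversely, let $f\in Z$. By Theorem \ref{thm-J} we
can write $\Tr f=c_0^{n-1}\sum_{j=0}^{p-2}f_0^jh_j$ with $h_j\in\cD_n$. By the
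previous paragraph, the dependent tuples contribute nothing to $\Phi_n(f)$. So
\[
-c_0^{n-1}h_0=\sum_{g\in\GL_n(\bF_p)}gf=\Phi_n(f)\in c_0^n\cD_n .
\]
Thus $f_0$ divides $h_0$, as required. We conclude that
\[
\Hilb(S_G)=\sum_{k<n}t^{n(p^k-1)}\Hilb(\cD_k)+t^{(n-1)(p^n-1)+w_0}\Hilb(D).
\]
Subtracting $\Hilb(D\theta)=t^{(n-1)(p^n-1)}\Hilb(D)$ gives \eqref{eq-e}.
\end{proof}

\end{document}
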